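\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\usepackage[colorlinks=true]{hyperref}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bk}{\mathbf k}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Brezin--Gross--Witten correlators and the Macdonald kernel}
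\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola and Ruzza expressed the generating functions of the generalized Brezin--Gross--Witten correlators through formal matrix series. We express each individual correlator as a finite sum of convergent integrals of the Macdonald kernel. We deduce the exact order of the normalized correlators of all genera at once, and we find all real values of the parameter for which this order holds. We also obtain their subleading, in general exponentially small, asymptotics, uniformly in the number of points. Finally we prove $p$--adic divisibility properties of the correlators, which imply the Integrality Conjecture of Guo, Norbury, Yang and Zagier and its refinements.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

Let $\tau(t_0,t_1,\dots;\nu)$ be the generalized Brezin--Gross--Witten (gBGW) tau function \cite{MMS96,Al18}, normalized as in \cite{BR18}. It solves the KdV hierarchy, and its Taylor coefficients are even polynomials in $\nu$. We label the times by odd integers and write
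\[
T_{2d+1}:=t_d,\qquad \pa_k:=\pa/\pa T_k,\qquad F:=\log\tau .
\]
For a tuple $\bk=(k_1,\dots,k_n)$ with $k_j=2d_j+1$ put $g:=1+\sum d_j$ and $X:=\sum k_j=2g-2+n$. At $\nu=0$ the Taylor coefficients of $F$ are intersection numbers of Norbury's class \cite{No17,CGG22}:
\be\label{theta}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle:=\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}\psi_1^{d_1}\cdots\psi_n^{d_n}
=\frac{2^X}{k_1!!\cdots k_n!!}\,\pa_{k_1}\cdots\pa_{k_n}F\Big|_{T=0,\ \nu=0}.
\ee

Bertola and Ruzza \cite[Thm.~1.1]{BR18}, and independently Dubrovin, Yang and Zagier \cite{DYZ21}, wrote the generating series of the $n$--th derivatives of $F$ as a sum of traces of products of an explicit $2\times2$ matrix series. Another formula of this kind comes from the BKP hierarchy \cite{WYZ25}. These series diverge in general, and a single correlator is recovered from them by extracting a coefficient, with much cancellation. Our main aim is a convergent formula for each correlator, from which its size can be read off.

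To state it we use the normalization of Guo, Norbury, Yang and Zagier \cite{GNYZ24},
\be\label{defC}
C(\bk):=\frac{2^{2X-n+1}}{(X-1)!}\,\pa_{k_1}\cdots\pa_{k_n}F\Big|_{T=0}.
\ee
With $K_\nu$ the modified Bessel function of the second kind, let
\be
s:=\frac{\cos\pi\nu}{\pi},\qquad \varphi(x):=\sqrt{\frac x\pi}\,K_\nu\Big(\frac x2\Big),\qquad
\cK(x,y):=\frac12\int_1^\infty\varphi(rx)\varphi(ry)\dd r,
\ee
\be
J(y_1,\dots,y_m):=\int_{(0,\infty)^m}\prod_{i=1}^m x_i^{y_i}\,\cK(x_i,x_{i+1})\dd x_i,\qquad x_{m+1}:=x_1 .
\ee
Entries of a tuple are distinguished by their positions. We write $|B|$ for the sum of the entries of a tuple $B$, and $\#B$ for their number.

\begin{shaded}
\begin{theorem}\label{thmmain}
For all $n\ge1$, all odd $k_1,\dots,k_n\geq1$ and all complex $\nu$ with $|\mathrm{Re}\,\nu|<1+\frac12\min_jk_j$,
\be\label{main}
C(\bk)=\frac{2}{(X-1)!}\sum_{m=1}^n\frac{(-1)^{m-1}s^m}{m}\sum_{(B_1,\dots,B_m)}J(|B_1|,\dots,|B_m|).
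\ee
The inner sum runs over the ordered partitions of $\bk$ into $m$ nonempty blocks, and all the integrals converge absolutely.
\end{theorem}
\end{shaded}

\noindent The proof is in Sec.~\ref{secmain}. The restriction on $\nu$ ensures convergence at the origin. As $C(\bk)$ is a polynomial in $\nu$, it is determined by \eqref{main} for every $\nu$. The term $m=1$ depends on $X$ only and equals
\be\label{gamma}
\gamma(X):=s\,\frac{\Gamma(\frac X2+1+\nu)\,\Gamma(\frac X2+1-\nu)}{\Gamma(\frac{X+1}2)\,\Gamma(\frac{X+3}2)} .
\ee
At $\nu=0$ this is the function found in \cite{GNYZ24} from the large genus expansion. For real $\nu$ the integrals are positive. If moreover $|\nu|<\frac32$ and all $k_j\ge3$, the terms with $m\ge3$ together amount to at most one seventh of the term $m=2$, whatever $n$ is (Lemma \ref{lemmaA}). This is the source of the next two theorems.

\subsection{The order of the correlators}

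Since $C(1,\bk)=C(\bk)$, it suffices to consider the set $\mathcal P$ of all nonempty tuples of odd integers $3\le k_1\le\dots\le k_n$. Order $\mathcal P$ first by $X$, and lexicographically for equal $X$:
\[
(3)\prec(5)\prec(3,3)\prec(7)\prec(3,5)\prec(3,3,3)\prec(9)\prec(3,7)\prec(5,5)\prec\cdots
\]

\begin{shaded}
\begin{theorem}\label{thmorder}
Let $\nu$ be real. The function $C$ is strictly increasing on $(\mathcal P,\prec)$ if and only if $|\nu|<\frac32$ and $\nu\ne\pm\frac12$. In this case
\be\label{interlace}
\gamma(X-1)<C(\bk)\le\gamma(X)\qquad(\bk\in\mathcal P),
\ee
with equality only for $n=1$.
\end{theorem}
\end{shaded}

\noindent The proof is in Sec.~\ref{secorder}. The case $\nu=0$, restricted to tuples of one fixed genus, is the monotonicity conjecture \cite[Conj.~2]{GNYZ24}. It was recently proved by C.~Yang and X.~Zhang \cite{YZ26}, who also proved that the coefficients of $C$ as a polynomial in $-\nu^2$ are Schur--concave for fixed $\sum d_j$. Thm.~\ref{thmorder} compares any two correlators, of equal or different genus, and does so on the optimal real range of $\nu$. The upper bound in \eqref{interlace} was observed for $\nu=0$ in \cite{GNYZ24}.

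\subsection{Subleading asymptotics}

For $\nu=0$ it is known that $C(\bk)=\frac1\pi+O(1/g)$ uniformly \cite{GNYZ24}, and for fixed $n$ the expansion to all orders in $1/X$ is known \cite{EGGGL23,GNYZ24}. When all $k_j$ grow, $\gamma(X)-C(\bk)$ is smaller than every power of $1/X$, and these expansions do not detect it.

\begin{shaded}
\begin{theorem}\label{thmasy}
As $X\to\infty$, uniformly in $\bk\in\mathcal P$ with $n\ge2$ and in $\nu\in(-\frac32,\frac32)$,
\be\label{asy}
\gamma(X)-C(\bk)=\Big(1+O\Big(\frac1X\Big)\Big)\,\frac{2^{1-\delta_{n,2}}}{X}\sum_{j=1}^n\gamma(k_j)\,\gamma(X-k_j)\binom X{k_j}^{-1}.
\ee
\end{theorem}
\end{shaded}

\noindent The proof is in Sec.~\ref{secasy}. For example, take $\nu=0$, $n$ fixed and all $k_j=2d+1$. Stirling's formula turns \eqref{asy} into
\[
1-\frac{C(\bk)}{\gamma(X)}\sim 2^{-\delta_{n,2}}\sqrt{\frac{4(n-1)}{\pi nd}}\left(\frac{(n-1)^{n-1}}{n^n}\right)^{2d+1},\qquad d\to\infty,
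\]
which is conjectured in \cite[Sec.~1]{GNYZ24}.

\subsection{Integrality}

Our last result is arithmetic. Its proof, in Sec.~\ref{secint}, does not use Thm.~\ref{thmmain}.

\begin{shaded}
\begin{theorem}\label{thmint}
Let $p$ be an odd prime and $\nu\in\Z_p$. Then, for all $d\geq0$,
\begin{align}
\tau&\in\cA:=\Z_p[[\,1!\,T_1,\ 3!\,T_3,\ 5!\,T_5,\dots]],\label{int1}\\
\pa_{2d+1}F&\in(\hf-\nu)_{d+1}(\hf+\nu)_{d+1}\,\cB,\qquad \cB:=\Z_p[[\,1!!\,T_1,\ 3!!\,T_3,\ 5!!\,T_5,\dots]].\label{int2}
\end{align}
\end{theorem}
\begin{corollary}\label{corint}
Let $m_1,m_2,\dots$ be the multiplicities of the distinct values among $d_1,\dots,d_n\ge0$. Then
\be\label{div}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle\in\prod_jd_j!\cdot\Z[\hf],\qquad
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle\in\frac{\max_j(2d_j+1)!!\ \prod_r(m_r-1)!}{2^{4g-1}}\,\Z .
\ee
\end{corollary}
\end{shaded}

\noindent Here $(a)_l=a(a+1)\cdots(a+l-1)$. That the numbers \eqref{theta} lie in $\Z[\hf]$ is the Integrality Conjecture of \cite{GNYZ24}, and the extra divisors in \eqref{div} are those proposed in \cite[Conj.~3]{GNYZ24}. The first statement has to be read away from the prime $2$. One cannot replace $\Z[\hf]$ in it by $2^{-4g}\Z$, because $2^{20}\langle\tau_4\rangle/4!=2205/2$.

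\subsection{The Macdonald kernel and the method}

The kernel $s\cK$ is the Macdonald kernel; see Petrov \cite{Pe10}, who also refers to its earlier appearances in work of Olshanski and Lisovyy. For $\nu^2<\frac14$ Petrov obtains it as the correlation kernel of a scaling limit of Borodin's measures on strict partitions. He also notes that it equals $\sL(1+\sL)^{-1}$ with $\sL(x,y)=s\,\e^{-(x+y)/2}/(x+y)$, which is our starting point. For these $\nu$, Thm.~\ref{thmmain} identifies the gBGW correlators with the cumulants of the odd power sums of his point process. This agrees with the Schur $Q$--function expansion of $\tau$ \cite{Al21,LY22}, in which the same content products occur; we do not use that expansion.

The resolvent calculus in Sec.~\ref{secres} is classical in soliton theory, see e.g.\ \cite{TW96}. Identity \eqref{kdv} is a standard property of KdV tau functions, and a related identity for second differences is the basis of \cite{YZ26}.

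\section{Proofs}

We shall use the Virasoro constraints \cite{Al18}, \cite[Thm.~1.4]{BR18}. With all indices odd and positive, they read
\be\label{vir}
\pa_kF=\frac12\sum_j jT_j\pa_{j+k-1}F+\frac14\sum_{a+b=k-1}\big(\pa_a\pa_bF+\pa_aF\,\pa_bF\big)+\frac{1-4\nu^2}{16}\delta_{k,1}.
\ee

\subsection{Proof of Thm.~\ref{thmmain}}\label{secmain}

We show that the two sides of \eqref{main} satisfy the same recursion in $n$.

\subsubsection{The recursion}

\begin{lemma}\label{lemmarec}
Let $u,v$ and the entries of the tuple $S$ be odd and positive. Put $Z:=u+v+|S|$ and $f(y):=(Z-2y)\,y!\,(Z-y)!$. Then
\begin{gather}
C(1,S)=C(S)\qquad(S\neq\emptyset),\label{dilaton}\\
C(u+2,v,S)-C(u,v+2,S)=\frac{2}{(Z+2)!}\sum_{I\sqcup I'=S}f(u+|I|)\,C(u,I)\,C(v,I').\label{transfer}
\end{gather}
These relations and the values $C(k)=\gamma(k)$ determine all $C(\bk)$.
\end{lemma}

\begin{proof}
Relation \eqref{dilaton} is the case $k=1$ of \eqref{vir}. The one--point formula of \cite[Thm.~1.1]{BR18} says that
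\be\label{onepoint}
C(2d+1)=\frac{(\hf-\nu)_{d+1}(\hf+\nu)_{d+1}}{d!\,(d+1)!}=\gamma(2d+1).
\ee
By \cite[Secs.~2.3.2, 2.4.1]{BR18} there are a traceless $2\times2$ matrix series $R(z)=R(z;T)$ and functions $a,c$ of $T$ such that
\[
\sum_{u,v}\frac{\pa_u\pa_vF}{z_1^{(u+1)/2}z_2^{(v+1)/2}}=\frac{\tr R(z_1)R(z_2)-z_1-z_2}{(z_1-z_2)^2},\qquad
\pa_1R=\left[\begin{pmatrix}-2a&-1\\-z-2c&2a\end{pmatrix},R\right],
\]
and $b:=R_{12}=1+\sum_k\pa_1\pa_kF\,z^{-(k+1)/2}$. Hence $\pa_1b=2R_{11}-4ab$ and
\[
\frac{\pa_1\tr R(z_1)R(z_2)}{z_1-z_2}=-[R(z_1),R(z_2)]_{12}=b(z_1)\,\pa_1b(z_2)-\pa_1b(z_1)\,b(z_2).
\]
Comparing coefficients gives
\be\label{kdv}
\pa_1(\pa_{u+2}\pa_v-\pa_u\pa_{v+2})F=\pa_1\pa_uF\cdot\pa_1^2\pa_vF-\pa_1^2\pa_uF\cdot\pa_1\pa_vF .
\ee
Apply $\prod_{k\in S}\pa_k$, set $T=0$ and use \eqref{dilaton}; the result is \eqref{transfer}. Its right side involves only shorter tuples. So, modulo shorter tuples, \eqref{transfer} lowers the first entry to $1$, and then \eqref{dilaton} removes it.
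\end{proof}

\subsubsection{Convergence}

By \cite[6.576.4]{GR07} and the duplication formula, for $y>0$ and $|\mathrm{Re}\,\nu|<1+\frac y2$,
\be\label{U}
U(y):=\int_0^\infty x^y\varphi(x)^2\dd x=y!\,\frac{\Gamma(\frac y2+1+\nu)\Gamma(\frac y2+1-\nu)}{\Gamma(\frac{y+1}2)\Gamma(\frac{y+3}2)},\qquad J(y)=\frac{U(y)}{2y}.
\ee
Thus $sU(y)=y!\,\gamma(y)$, and the term $m=1$ of \eqref{main} is $\gamma(X)$. For real $\nu$, the Cauchy--Schwarz inequality gives $\cK(x,y)^2\le\cK(x,x)\cK(y,y)$, so
\be\label{CS}
0<J(y_1,\dots,y_m)\le J(y_1)\cdots J(y_m).
\ee
Since $|K_\nu(x)|\le K_{\mathrm{Re}\,\nu}(x)$, the integrals in \eqref{main} converge absolutely and are analytic in $\nu$ on the stated strip. It therefore suffices to prove \eqref{main} for $\nu$ in some real interval.

\subsubsection{A resolvent}\label{secres}

For the moment let $s>0$ be a small number, unrelated to $\nu$. Take finitely many parameters $a_1>0$ and $a_2,a_3,\ldots\ge0$, and on $L^2(0,\infty)$ define
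\[
e(x):=\exp\Big(-\frac12\sum_ka_kx^k\Big),\quad \sL(x,y):=s\,\frac{e(x)e(y)}{x+y},\quad \sR:=(1+\sL)^{-1},\quad \sK:=1-\sR,\quad \psi:=\sR e .
\]
Hilbert's inequality gives $\|\sL\|\le\pi s<1$. The operators $x^k\sL$ are bounded, and $\sL$ is smooth in the $a_k$ in operator norm (from one side at $a_k=0$). Moreover
\[
\sK(x,y)=\sL(x,y)-\langle \sL(x,\cdot),\sR\sL(\cdot,y)\rangle,\qquad \psi(x)=e(x)-\langle\sL(x,\cdot),\psi\rangle,\qquad \|\sL(x,\cdot)\|\le\frac{s\,e(x)}{\sqrt x}.
\]
So $\sK(x,y)$ and $\psi(x)$, with all their $a$--derivatives, are bounded by polynomials times $e(x)e(y)/\sqrt{xy}$ and $e(x)/\sqrt x$ respectively, locally uniformly in $a$. This justifies the differentiations under the integral sign below. A prime denotes $\pa/\pa a_1$, and $q:=\frac s2\langle e,\psi\rangle$.

\begin{lemma}
We have
\begin{gather}
-\frac{\pa\sK}{\pa a_k}=\frac12(x^k\sK+\sK x^k)-\sK x^k\sK,\qquad \sK'(x,y)=-\frac s2\psi(x)\psi(y),\label{dK}\\
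(x^2-y^2)\sK(x,y)=2s\big(\psi(x)\psi'(y)-\psi'(x)\psi(y)\big),\label{CD}\\
\psi''=\Big(\frac{x^2}4+2q'\Big)\psi,\qquad q=\int_0^\infty x\,\sK(x,x)\dd x.\label{schr}
\end{gather}
\end{lemma}

\begin{proof}
Any derivative satisfies $\pa\sK=\sR(\pa\sL)\sR$. Since $\pa\sL/\pa a_k=-\frac12(x^k\sL+\sL x^k)$ and $\sL'=-\frac s2e\otimes e$, we get \eqref{dK}. With $\chi:=\sR e'$ it follows that $\psi'=q\psi+\chi$ and $q'=q^2+s\langle\psi,e'\rangle$. Next, $[x^2,\sL]=2s(e\otimes e'-e'\otimes e)$, so
\[
[x^2,\sK]=\sR[x^2,\sL]\sR=2s(\psi\otimes\chi-\chi\otimes\psi),
\]
which is \eqref{CD}. From $e''=x^2e/4$ and $\sR x^2=x^2\sR+[x^2,\sK]$ we get $\chi'=\frac{x^2}4\psi+s\langle\psi,e'\rangle\psi-q\chi$. This gives the equation for $\psi''$. Finally, cyclic symmetry of the iterated integral gives $\int x\,\sL^m(x,x)\dd x=\frac s2\langle e,\sL^{m-1}e\rangle$, and summing the Neumann series gives the formula for $q$.
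\end{proof}

For positive integers $k_j$ of any parity define
\[
N(\bk):=\prod_{j=2}^n\Big(-\frac{\pa}{\pa a_{k_j}}\Big)\int_0^\infty x^{k_1}\sK(x,x)\dd x .
\]
By \eqref{dK}, each derivative either adds $k_j$ to an existing exponent or inserts a new variable into the cycle, with a minus sign. By induction,
\be\label{N}
N(\bk)=\sum_{m=1}^n\frac{(-1)^{m-1}}m\sum_{(B_1,\dots,B_m)}\int\prod_{i=1}^mx_i^{|B_i|}\sK(x_i,x_{i+1})\dd x_i .
\ee
In particular $N$ is symmetric, and
\begin{gather*}
N(u+2,v)-N(u,v+2)=-\iint x^uy^v(x^2-y^2)\sK(x,y)^2\dd x\dd y,\\
N(1,u)=\frac s2\int x^u\psi^2\dd x,\qquad N(1,1,u)=-s\int x^u\psi\psi'\dd x .
\end{gather*}
Differentiating the first line in $a_1$ and using \eqref{dK} and \eqref{CD}, we find
\be\label{Nkdv}
N(1,u+2,v)-N(1,u,v+2)=4\big(N(1,u)N(1,1,v)-N(1,1,u)N(1,v)\big).
\ee
At $a=(r,0,0,\dots)$, rescaling $x$ shows that $N(\bk)$ is proportional to $r^{-X}$. Hence the numbers
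\[
\widetilde C(\bk):=\frac{2N(\bk)}{(X-1)!}\bigg|_{a=(1,0,0,\dots)}
\]
satisfy \eqref{dilaton}. Applying $\prod_{k\in S}(-\pa/\pa a_k)$ to \eqref{Nkdv} shows that they satisfy \eqref{transfer} too.

\subsubsection{Identification of the kernel}

Let a subscript $1$ denote the value at $a=(1,0,0,\dots)$. At $a=(r,0,0,\dots)$ we have, by scaling,
\[
\psi(x)=\psi_1(rx),\qquad \sK(x,y)=r\sK_1(rx,ry),\qquad q=\frac{\varepsilon}{2r},
\]
where $\varepsilon=s+O(s^2)$ is continuous in $s$. Define $\nu:=(\frac14-\varepsilon)^{1/2}$. By \eqref{schr}, $\psi_1$ solves Whittaker's equation $\frac{\mathrm d^2}{\mathrm dx^2}\psi_1=(\frac14-\frac{\varepsilon}{x^2})\psi_1$. Also $\e^{x/2}\psi_1(x)\to1$ as $x\to\infty$, so $\psi_1=\varphi$. Integrating the second identity of \eqref{dK} over $1<r<\infty$ gives $\sK_1=s\cK$. Then \eqref{schr} and \eqref{U} give
\[
\varepsilon=2sJ(1)=s\,\Gamma(\tfrac32+\nu)\Gamma(\tfrac32-\nu)=\frac{\pi s\varepsilon}{\cos\pi\nu},
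\]
so that $s=\cos(\pi\nu)/\pi$. By \eqref{N}, $\widetilde C(\bk)$ is therefore the right side of \eqref{main}, and in particular $\widetilde C(k)=\gamma(k)$. Lemma \ref{lemmarec} now gives $\widetilde C=C$ on odd tuples. As $s$ varies, $\nu$ covers an interval with right endpoint $\frac12$, and the theorem follows.\qed

\subsection{Estimates for the integrals}\label{secest}

In Secs.~\ref{secest}--\ref{secasy} we assume, unless stated otherwise, that $0\le\nu<\frac32$ and $\nu\ne\frac12$; recall that everything is even in $\nu$. All $O$--constants are absolute. We use \eqref{main} to define $C$ on tuples with even entries as well. By the preceding proof and analytic continuation, \eqref{dilaton} remains true for them.

\begin{lemma}\label{lemmabasic}
Let $y,z$ be positive integers.
\begin{enumerate}
\item The number $\gamma(y)$ has the sign of $s$ and tends to $s$ as $y\to\infty$. The ratio $\gamma(y+1)/\gamma(y)$ lies in $[1,\frac{y+2}{y+1}]$ if $s>0$, and in $[\frac{y-1}{y+1},1]$ if $s<0$.
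\item If $y,z\ge3$, then $|\gamma(y)\gamma(z)|\le|\gamma(y+z)|$.
\item With $X=y+z$ we have $J(y,z)\ge U(y)U(z)/(X+6)^2$. As $X\to\infty$, $J(y,z)=U(y)U(z)X^{-2}(1+O(1/X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi(x)=\e^{-x/2}h(x)$. By \cite[8.432.8]{GR07},
\[
h(x)=\frac1{\Gamma(\nu+\frac12)}\int_0^\infty\e^{-w}w^{\nu-\frac12}\Big(1+\frac wx\Big)^{\nu-\frac12}\dd w .
\]
So $\eta:=xh'/h$ lies between $0$ and $\frac12-\nu$. Thus $\eta\in[0,\frac12]$ if $s>0$, and $\eta\in[-1,0]$ if $s<0$. Let $\mathbb E_y$ be the mean for the density $x^y\varphi(x)^2/U(y)$. Integration by parts gives
\be\label{mean}
(y+1)\frac{\gamma(y+1)}{\gamma(y)}=\mathbb E_y[x]=y+1+2\,\mathbb E_y[\eta].
\ee
Together with \eqref{gamma} this proves 1.

If $s>0$, statement 2 holds because $\gamma$ increases and $0<\gamma\le s<1$. If $s<0$, it suffices to show $\gamma(3)^2\le|s|$. Put $c:=\nu^2-\frac14\in(0,2)$. By \eqref{onepoint},
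\[
\frac{s}{\gamma(3)}=\prod_{j\ge2}\Big(1-\frac c{j(j+1)}\Big)\ge\Big(1-\frac c6\Big)\Big(1-\frac c{12}\Big)\Big(1-\frac c4\Big)\ge1-\frac c2+\frac{5c^2}{72}>c-\frac{c^2}2=|\gamma(3)| .
\]
The last inequality holds because $1-\frac32c+\frac{41}{72}c^2$ has discriminant $-\frac1{36}$.

For 3, put $\rho:=x_1+x_2$. Let $\kappa:=0$ if $s>0$ and $\kappa:=1$ if $s<0$. For $r\ge1$ the bounds on $\eta$ give $\e^{-\kappa(r-1)}\le h(rx)/h(x)\le\sqrt r$. Hence
\[
\frac1{\rho+4\kappa}\le\frac{\cK(x_1,x_2)}{\varphi(x_1)\varphi(x_2)}\le\frac1\rho+\frac2{\rho^2}.
\]
Square this and apply $\mathbb E_y\otimes\mathbb E_z$; the middle term becomes $J(y,z)/(U(y)U(z))$. By \eqref{mean} the mean of $\rho+4\kappa$ is at most $X+6$, so Jensen's inequality gives the lower bound. Conditionally on $x_1/\rho$, the density of $\rho$ is $\rho^{X-3}\e^{-\rho}$ times a nondecreasing function, because $\eta\ge-1$. So the mean of the decreasing function $(\rho^{-1}+2\rho^{-2})^2$ is at most its mean for the density proportional to $\rho^{X-3}\e^{-\rho}$. For $X\ge7$ the latter is $X^{-2}(1+O(1/X))$.
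\end{proof}

\subsubsection{Partitions with three or more blocks}

Let $S$ be a tuple, possibly empty, and $A$ a nonempty tuple. Put $Y:=|A|$, $X:=|S|+Y$ and
\[
D(A;S):=C(S,Y)-C(S,A).
\]
In \eqref{main} for $C(S,A)$, the partitions that keep $A$ inside one block add up to $C(S,Y)$. So $D(A;S)$ is a sum over the partitions that split $A$. Those with two blocks contribute
\be\label{D2}
D_2(A;S):=\frac12\sum_{\emptyset\ne I\subsetneq A}M(|I|),\qquad M(y):=\sum_{I\subseteq S}W(y+|I|),\qquad W(y):=\frac{2s^2J(y,X-y)}{(X-1)!}.
\ee
Note that $M$ depends only on $S$ and $Y$, and that $M(y)=M(Y-y)>0$.

\begin{lemma}\label{lemmasigma}
If a tuple $R$ has $n\ge2$ entries, all at least $3$, and $Z=|R|$, then
\[
\sum_{\emptyset\ne I\subsetneq R}\frac{(|I|-1)!\,(Z-|I|-1)!}{(Z-1)!}\le\frac3{Z^2}.
\]
\end{lemma}

\begin{proof}
If $\min(\#I,n-\#I)=i$, then $3i\le|I|\le Z-3i$, and the summand is at most $c_i:=(3i-1)!(Z-3i-1)!/(Z-1)!$. For $i+1\le n/2$, using $Z\ge3n$,
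\[
\frac{c_{i+1}}{c_i}\le\prod_{l=0}^2\frac{3i+l}{3(n-i-1)+l}\le\Big(\frac{i+1}{n-i}\Big)^3 .
\]
So the sum is at most $c_1\sigma_n$, where $\sigma_n:=n^3\sum_{i=1}^{n-1}\binom ni^{-2}$. We have $\sigma_2=2$, $\sigma_3=6$, $\sigma_4=\frac{88}9$, and $\sigma_n<2n+4$ for $n\geq5$. Since $Z^2c_1$ decreases with $Z$,
\[
Z^2c_1\le\frac{6n^2}{(3n-1)(3n-2)(n-1)}.
\]
The resulting bounds for $Z^2c_1\sigma_n$ are $\frac{12}5,\frac{81}{28},\frac{128}{45},\frac{75}{26}$ for $n=2,3,4,5$, and they decrease from then on.
\end{proof}

\begin{lemma}\label{lemmaA}
If all entries of $S$ and $A$ are at least $3$, then
\[
|D(A;S)-D_2(A;S)|\le\min\Big(\frac17,\frac2X\Big)D_2(A;S).
\]
In particular $D(A;S)>0$ if $\#A\ge2$.
\end{lemma}

\begin{proof}
Put $w(y):=|s|J(y)=\frac12(y-1)!\,|\gamma(y)|$. For a tuple $R$ with entries at least $3$ and $|R|=Z$, let $E(R)$ be the sum of $\prod_iw(|B_i|)$ over the ordered partitions of $R$ into at least two blocks. We claim that
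\be\label{E}
E(R)\le\frac{36}{23Z^2}\,w(Z).
\ee
If $\#R=1$ then $E(R)=0$, and otherwise $Z\geq6$. So \eqref{E} implies $w(Z)+E(R)\le\frac{24}{23}w(Z)$. Splitting off the first block, and using induction, Lemma \ref{lemmabasic}(2) and Lemma \ref{lemmasigma}, we get
\[
E(R)\le\frac{24}{23}\sum_{\emptyset\ne I\subsetneq R}w(|I|)\,w(Z-|I|)\le\frac{24}{23}\cdot\frac12\cdot\frac3{Z^2}\,w(Z).
\]
This proves \eqref{E}.

The factor $1/m$ in \eqref{main} means that partitions are counted up to rotation. In a partition with $m\ge3$ blocks that splits $A$, choose a block $B$ of least sum among those meeting $A$, and rotate it to the first place. Let $R$ be its complement, $y:=|B|$ and $Z:=|R|$. Then $3\le y<Z$ and $Z\ge6$. By \eqref{CS}, the terms with a given $B$ have total absolute value at most $2w(y)E(R)/(X-1)!$. On the other hand, Lemma \ref{lemmabasic}(3) gives
\[
W(y)\ge\frac2{(X-1)!}\cdot\frac{4yZ\,w(y)w(Z)}{(y+Z+6)^2}.
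\]
Since $(y+Z+6)^2/y$ decreases for $3\le y\le Z$, the ratio of the first quantity to $W(y)$ is at most
\[
\frac{(Z+9)^2}{12Z}\cdot\frac{36}{23Z^2}\le\frac{75}{92Z}<\min\Big(\frac17,\frac2X\Big).
\]
Finally, the sum of $W(|B|)$ over all $B$ that split $A$ and have $|B|<X/2$ is at most $D_2(A;S)$.
\end{proof}

\subsubsection{Partitions with two blocks}

\begin{lemma}\label{lemmaB}
For $1\le a<j<Y-a$ we have
\[
\frac{M(j)}{M(a)}\le\frac{(j+1)!\,(Y-j+1)!}{(a+1)!\,(Y-a+1)!}<1 .
\]
\end{lemma}

\begin{proof}
In the coordinates $x_1=\rho\xi$, $x_2=\rho(1-\xi)$, the number $M(j)$ is a constant times $\int_0^{1/2}\Omega\,q_j\dd\xi$, where
\begin{align*}
q_j(\xi)&:=\xi^{j+1}(1-\xi)^{Y-j+1}+\xi^{Y-j+1}(1-\xi)^{j+1},\\
\Omega(\xi)&:=\prod_{k\in S}\big(\xi^k+(1-\xi)^k\big)\int_0^\infty\rho^{X+3}\left(\int_1^\infty rK_\nu\Big(\frac{r\rho\xi}2\Big)K_\nu\Big(\frac{r\rho(1-\xi)}2\Big)\dd r\right)^2\dd\rho .
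\end{align*}
The function $K_\nu(x)=\int_0^\infty\e^{-x\cosh u}\cosh(\nu u)\dd u$ is log--convex. So the product of the two Bessel functions is convex in $\xi$ and symmetric about $\frac12$. It follows that $\Omega$ is nonincreasing on $(0,\frac12]$. On the same interval
\[
\frac{q_j}{q_a}=\frac{\cosh((\frac Y2-j)\ell)}{\cosh((\frac Y2-a)\ell)},\qquad \ell:=\log\frac{1-\xi}\xi,
\]
is increasing in $\xi$. Chebyshev's integral inequality for the measure $q_a\dd\xi$ gives $M(j)/M(a)\le\int q_j/\int q_a$, and these are beta integrals.
\end{proof}

Suppose that $A$ has $r$ entries, all at least $b\ge3$, and put $\beta_i:=(ib+1)!\,(Y-ib+1)!$. If $I\subset A$ and $\min(\#I,r-\#I)=i$, then $ib\le|I|\le Y-ib$, so
\be\label{betabound}
(|I|+1)!\,(Y-|I|+1)!\le\beta_i .
\ee
For $i+1\le r/2$ we have
\be\label{betaratio}
\frac{\beta_{i+1}}{\beta_i}=\prod_{l=1}^b\frac{ib+1+l}{Y-(i+1)b+1+l}\le\Big(\frac{i+1}{r-i}\Big)^2 .
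\ee
Indeed $Y\ge rb$, so every factor is at most $1$, and those with $l=1,2$ are at most $\frac{i+1}{r-i}$. In other words, $\binom ri^2\beta_i$ is nonincreasing for $1\le i\le r/2$.

\begin{lemma}\label{lemmaC}
If $a\geq1$ and $A$ has $r\ge3$ entries, all at least $b:=a+2$, then $D_2(A;S)<\frac34M(a)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemmaB}, \eqref{betabound} and \eqref{betaratio},
\[
\frac{D_2(A;S)}{M(a)}\le\frac{b(b+1)}{(Y-b+2)(Y-b+3)}\cdot\frac{r^2}2\sum_{i=1}^{r-1}\binom ri^{-1}.
\]
Using $\binom ri\ge\binom r2$ for $2\le i\le r-2$, the second factor is at most $2r(r-2)/(r-1)$. Since $Y-b\ge(r-1)b$, the first factor is less than $(r-1)^{-2}$ for $r=3,4$, and less than $\frac43(r-1)^{-2}$ for all $r$. The product is thus less than $\frac34$, $\frac{16}{27}$ and $\frac23$ for $r=3$, $r=4$ and $r\ge5$ respectively.
\end{proof}

\subsection{Proof of Thm.~\ref{thmorder}}\label{secorder}

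For every $\nu$, Lemma \ref{lemmarec} gives $C(3,3)-C(5)=\frac1{60}(\frac14-\nu^2)^2(\frac94-\nu^2)$. So the condition on $\nu$ is necessary. We now assume it.

\subsubsection{Different values of $X$}

Take $S=\emptyset$ and $A=\bk$. By \eqref{dilaton},
\[
\gamma(X)-\gamma(X-1)=C(X)-C(1,X-1)=M(1)>0 .
\]
For $n=2$ we have $\gamma(X)-C(\bk)=M(k_1)\in(0,M(1))$ by Lemma \ref{lemmaB}. For $n\ge3$, Lemmas \ref{lemmaA} and \ref{lemmaC} give $0<\gamma(X)-C(\bk)<\frac87\cdot\frac34M(1)$. This proves \eqref{interlace}, which orders any two tuples with different $X$. It also shows that $C(\bk)$ has the sign of $s$.

\subsubsection{Moving two entries closer}

\begin{lemma}\label{lemmabal}
If $3\le u<v$ are odd and the entries of $S$ are odd and at least $3$, then $C(u,v+2,S)<C(u+2,v,S)$.
\end{lemma}

\begin{proof}
Symmetrize the sum in \eqref{transfer} under $I\leftrightarrow I'$. Since $f(Z-y)=-f(y)$, it suffices to show, for $|I|\le|I'|$, that
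\[
f(y)\,C(u,I)\,C(v,I')>f(y')\,C(v,I)\,C(u,I'),\qquad y:=u+|I|,\quad y':=v+|I|.
\]
Both products of correlators are positive, and $f(y)>0$. So we may assume $f(y')>0$, that is, $z:=Z-y'\ge y'+1$. With $\delta:=y'-y\ge2$,
\[
\frac{f(y)}{f(y')}>P:=\prod_{l=1}^\delta\frac{z+l}{y+l}.
\]
It remains to show that $P\ge Q$, where
\[
Q:=\frac{C(v,I)}{C(u,I)}\cdot\frac{C(u,I')}{C(v,I')}.
\]
We use \eqref{interlace} and Lemma \ref{lemmabasic}(1). If $s>0$, the second factor of $Q$ is less than $1$, and
\[
Q\le\frac{\gamma(y')}{\gamma(y-1)}\le\frac{y'+1}y\le\frac{(y'+1)(y'+2)}{(y+1)(y+2)}=\prod_{l=1}^\delta\frac{y+2+l}{y+l}\le P .
\]
If $s<0$, the first factor of $Q$ is less than $1$, and
\[
Q\le\frac{\gamma(z-1)}{\gamma(z+\delta)}\le\frac{(z+\delta-1)(z+\delta)}{(z-2)(z-1)}\le\frac{(z+\delta-1)(z+\delta)}{(y'-1)\,y'}\le P.\qedhere
\]
\end{proof}

\subsubsection{Equal values of $X$}

Let $\bk\prec\bk'$ have the same sum. Write $\bk=(S,A)$ and $\bk'=(S,A')$, where $S$ is the longest common initial segment. Let $a$ be the first entry of $A$. All entries of $A'$ are at least $a+2$, and $|A|=|A'|=Y$, so $\#A\ge2$. We must show that $D(A';S)<D(A;S)$.

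If $\#A'=1$, then $D(A';S)=0$ and Lemma \ref{lemmaA} applies.

If $\#A'=2$, then $Y-a$ is odd. Lemma \ref{lemmaA}, applied to $A$ with its first entry moved into $S$, gives $C(S,A)\le C(S,a,Y-a)$. Repeated use of Lemma \ref{lemmabal} gives $C(S,a,Y-a)<C(S,A')$.

If $\#A'\ge3$, then Lemmas \ref{lemmaA} and \ref{lemmaC} and \eqref{D2} give
\[
D(A';S)\le\tfrac87D_2(A';S)<\tfrac67M(a)\le\tfrac67D_2(A;S)\le D(A;S).
\]
This completes the proof.\qed

\subsection{Proof of Thm.~\ref{thmasy}}\label{secasy}

For $\nu=\pm\frac12$ both sides vanish. Otherwise Lemma \ref{lemmaA}, with $S=\emptyset$ and $A=\bk$, and Lemma \ref{lemmabasic}(3) give
\[
\gamma(X)-C(\bk)=\frac{1+O(1/X)}2\sum_{\emptyset\ne I\subsetneq\bk}W(|I|),\qquad
W(y)=\frac{2\gamma(y)\gamma(X-y)}{X\binom Xy}\big(1+O(1/X)\big).
\]
The terms with $\#I\in\{1,n-1\}$ give the right side of \eqref{asy}. Other terms occur only for $n\ge4$. Let $b:=k_1$, so that $X\ge nb\ge4b$. By Lemma \ref{lemmaB}, \eqref{betabound} and \eqref{betaratio}, their sum divided by $W(b)$ is at most
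\[
2\sum_{2\le i\le n/2}\binom ni\frac{\beta_i}{\beta_1}\le2\,\frac{\beta_2}{\beta_1}\binom n2^2\sum_{2\le i\le n/2}\binom ni^{-1}=O\Big(n^2\frac{\beta_2}{\beta_1}\Big).
\]
Each of the $b$ factors of $\beta_2/\beta_1$ in \eqref{betaratio} is at most $\frac{2b+1}{X-b+1}\le\min(\frac7{10},\frac{4b}X)$. Hence $n^2\beta_2/\beta_1\le\frac{64b}X(\frac7{10})^{b-3}=O(1/X)$.\qed

\subsection{Proof of Thm.~\ref{thmint} and Cor.~\ref{corint}}\label{secint}

The identities below are polynomial in $\nu$ coefficient by coefficient, so they hold for $\nu\in\Z_p$. We often use that $(a)_l\in l!\,\Z_p$ for $a\in\Z_p$. Let
\[
\Phi_\mu(\zeta):=\sum_{l\ge0}\frac{(\frac12-\mu)_l(\frac12+\mu)_l}{l!\,(-4\zeta)^l},\qquad f_j(\zeta):=\zeta^j\Phi_{\nu+j}(\zeta),\qquad \theta:=\zeta\pa_\zeta-2\zeta .
\]
The series $\Phi_\mu$ is the asymptotic expansion of $2\sqrt{\zeta/\pi}\,\e^{2\zeta}K_\mu(2\zeta)$, and the Bessel recurrence gives
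\be\label{thetaf}
\theta f_j=(\nu+\hf+2j)f_j-2f_{j+1}.
\ee
By definition \cite[Sec.~1.1]{BR18}, $\tau$ is the stable limit of $\det[\lambda_i^j\Phi_{j-\nu}(-\lambda_i)]/\det[\lambda_i^j]$, where $0\le i,j<N$ and $T_k=\frac1k\sum_i\lambda_i^{-k}$.

Put $[\zeta^{-1}]:=(\zeta^{-k}/k)_k$ and $\vartheta(\zeta):=\sum_kT_k\zeta^k$. The wave function is
\[
\Psi_\nu(\zeta):=\e^{\vartheta(\zeta)}\frac{\tau(T-[\zeta^{-1}])}{\tau(T)}=\e^{\vartheta(\zeta)}\sum_{b\ge0}\alpha_b\zeta^{-b}.
\]
Write $\Psi=\Psi_\nu$, $\pa=\pa_1$ and $\cS:=\sum_b\alpha_b\pa^{-b}$, so that $\Psi=\cS\e^\vartheta$. We use the following standard properties of KdV tau functions \cite{Di03}:
\begin{gather}
\cS^{-1}=\sum_b(-\pa)^{-b}\alpha_b,\qquad \mathcal L:=\cS\pa^2\cS^{-1}=\pa^2+2(\pa_1^2F),\qquad \pa_k\Psi=(\cS\pa^k\cS^{-1})_+\Psi,\label{sato}\\
\Psi(\zeta)\,\pa\Psi(\zeta')-\pa\Psi(\zeta)\,\Psi(\zeta')=(\zeta'-\zeta)\,\e^{\vartheta(\zeta)+\vartheta(\zeta')}\,\frac{\tau(T-[\zeta^{-1}]-[\zeta'^{-1}])}{\tau(T)}.\label{fay}
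\end{gather}
The last one is the differential Fay identity.

\subsubsection{Proof of \eqref{int1}}

\begin{lemma}\label{lemmaschur}
We have $\tau\in\cA$, and $\alpha_b\in(\frac12+\nu)_b\,\cA\cap(\frac12-\nu)_b\,\cA$.
\end{lemma}

\begin{proof}
Put $z:=\frac12+\nu$. For a partition $\mu=(\mu_0\ge\mu_1\ge\cdots)$ let $(z)_\mu:=\prod_i(z-i)_{\mu_i}$. The coefficient of $\lambda^{j-l}$ in $\lambda^j\Phi_{j-\nu}(-\lambda)$ is $(z-j)_l\,c_{j,l}$, where $c_{j,l}:=(1-z+j)_l/(4^ll!)\in\Z_p$, and $c_{j,l}:=0$ for $l<0$. For $l=\mu_i-i+j$ we have $(z-j)_l=\Gamma(z+\mu_i-i)/\Gamma(z-j)$, a row factor times a column factor. So the Cauchy--Binet formula gives the Schur expansion
\[
\tau=\sum_\mu\det[c_{j,\mu_i-i+j}]\ (z)_\mu\,s_\mu .
\]
Here we may set the even times to zero. Let $\sum_lh_l\zeta^l=\e^{\vartheta(\zeta)}$. In the same way the Jacobi--Trudi formula gives
\[
(z)_\mu\,s_{\mu/\kappa}=(z)_\kappa\det\big[(z+\kappa_j-j)_{l_{ij}}h_{l_{ij}}\big],\qquad l_{ij}:=\mu_i-i-\kappa_j+j,
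\]
where entries with $l_{ij}<0$ are zero. The entries lie in $\cA$, because $l!\,h_l$ is a Bell polynomial in the $k!\,T_k$. Taking $\kappa=\emptyset$ shows that $\tau\in\cA$; it is a unit since $\tau(0)=1$. The coefficient of $\zeta^{-b}$ in $s_\mu(T+[\zeta^{-1}])$ is $s_{\mu/(b)}$, and in $\tau(T+[\zeta^{-1}])$ it is $(-1)^b\alpha_b\tau$. So $\kappa=(b)$ gives $\alpha_b\in(z)_b\cA$. The other inclusion follows because $\tau$ is even in $\nu$.
\end{proof}

\subsubsection{Expansion of the wave function}

\begin{lemma}\label{lemmawave}
We have $\Psi_\nu=\sum_{j\ge0}u_jf_j/j!$ with $u_j\in\cB$, and each monomial in $T$ occurs in finitely many $u_j$.
\end{lemma}

\begin{proof}
Let $\cD$ be the ring of differential operators $\sum_jc_j\pa^j/j!$ with $c_j\in\cB$. Note that $\cA\subset\cB$ and $\mathcal L\in\cD$. Fix an odd $k\geq3$, let $\sigma$ be a new variable, and let a hat denote the shift $T_k\mapsto T_k+\sigma/k!!$. Then
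\[
\widehat\Psi=P\Psi,\qquad P:=\widehat\cS\,\e^{\sigma\pa^k/k!!}\,\cS^{-1}.
\]
By \eqref{sato}, each coefficient of $P$ in $\sigma$ is a differential operator. We claim that $P\in\cD[[\sigma]]$.

Write $k=a+2m$, where $a$ is the largest odd multiple of $p$ not exceeding $k$, or $a=1$ if $k<p$. Then $v_p(k!!)=v_p(a!!)$. Since $(an)!/(a!^nn!)$ is an integer,
\[
Q:=\sum_{n\ge0}\frac{\sigma^n}{k!!^n\,n!}\,\pa^{an}\mathcal L^{mn}\in\cD[[\sigma]].
\]
The series $V:=QP^{-1}=1+O(\sigma)$ also has differential operators as coefficients. It suffices to prove that $V\in\cD[[\sigma]]$. Using $\mathcal L\cS=\cS\pa^2$ and the Leibniz rule,
\be\label{V}
V=\sum_{b,b',i\geq0}(-1)^{b'}\frac{(\pa_1^i\alpha_b)}{i!}\,Y_i(\pa)\,\pa^{-b-b'}\,\widehat\alpha_{b'},\qquad
Y_i(\zeta):=\Big(\e^{-c\zeta^a}\pa_\zeta^i\,\e^{c\zeta^a}\Big)\Big|_{c=\sigma\zeta^{2m}/k!!}.
\ee
Only finitely many $i$ contribute to each power of $\sigma$. Define
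\[
\kappa(l):=\sum_{r\ge1}\max\big(\lfloor l/p^r\rfloor-1,\,0\big)=v_p(l!)-\#\{r\ge1:p^r\le l\}.
\]
This function is nondecreasing and superadditive, and $v_p(c!\,(l-c)!)\ge\kappa(l)$ for $0\le c\le l$.

Now $Y_i$ is a polynomial with integer coefficients in the quantities
\[
\sigma\,\frac{a!}{l!\,k!!}\,\zeta^{l+2m},\qquad 0\le l<a .
\]
Their numerical factors have valuation at least $-\kappa(l)$. This is clear for $a=1$. If $a=p(2j+1)$, it holds because $v_p(a!/a!!)\ge j$ and $l<a\le p^{j+1}$. By superadditivity and monotonicity, the coefficient of $\zeta^l$ in $Y_i$ lies in $p^{-\kappa(l)}\Z_p[\sigma]$ for every $l$.

Consider the contribution of this monomial to \eqref{V}. Terms with $b+b'>l$ have negative order and can be dropped, as $V$ is differential. For $c:=l-b-b'\ge0$, Lemma \ref{lemmaschur} shows that the term lies in
\[
p^{-\kappa(l)}\,(\hf+\nu)_b\,(\hf-\nu)_{b'}\,c!\ \cD[[\sigma]].
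\]
Since $(\frac12+\nu)_b(\frac12-\nu)_{b'}=\pm(\frac12+\nu-b')_{b+b'}\in(l-c)!\,\Z_p$, it lies in $\cD[[\sigma]]$. The claim is proved.

By the claim and the Leibniz rule, $\cD\Psi$ is stable under all the operators $\pa_k^n/(k!!^nn!)$; for $k=1$ this is trivial. So every Taylor coefficient of $\Psi$ in the variables $k!!\,T_k$ is a finite $\Z_p$--combination of the Taylor coefficients of its restriction to $T=(x,0,0,\dots)$. Put $c:=1-x/2$. By the case $k=1$ of \eqref{vir}, this restriction is
\[
\e^{x\zeta}\Phi_\nu(c\zeta)=c^{\nu+\frac12}\sum_{j\ge0}(1-c^2)^j\,\frac{f_j}{j!}.
\]
The equality is the multiplication theorem for $K_\nu$: by \eqref{thetaf} both sides are annihilated by $c\,\pa_c-\theta$, and they agree at $x=0$. As $c^{\nu+1/2}(1-c^2)^j\in x^j\Z_p[[x]]$, the lemma follows.
\end{proof}

\subsubsection{Proof of \eqref{int2}}

Lemma \ref{lemmawave} for $\nu+1$ gives
\[
\Xi:=\zeta\,\Psi_{\nu+1}=\sum_{j\ge1}\tilde u_j\frac{f_j}{(j-1)!},\qquad \tilde u_j\in\cB .
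\]
Choose a series $c(T)$ such that $\Xi-\pa\Psi-c\Psi=\e^\vartheta O(\zeta^{-1})$. A nonzero Taylor coefficient of lowest degree of this difference would be $O(\zeta^{-1})$ and also a finite combination of the $f_j$ with $j\ge0$. This is impossible, so $\Xi=\pa\Psi+c\Psi$.

We may therefore replace $\pa\Psi$ by $\Xi$ in \eqref{fay}. Apply $\theta$ in the variable $\zeta$ and then put $\zeta'=-\zeta$. The two shifts of $T$ cancel, and we obtain
\be\label{wr}
(\theta\Psi)(\zeta)\,\Xi(-\zeta)-(\theta\Xi)(\zeta)\,\Psi(-\zeta)=-2\sum_{d\ge0}\pa_{2d+1}F\ \zeta^{-2d}+(\text{positive powers of }\zeta).
\ee
The coefficient of $\zeta^{-N}$ in $\Phi_\mu(\zeta)\Phi_{\mu'}(-\zeta)$ is a terminating ${}_3F_2(1)$. By Whipple's sum \cite[16.4.7]{DLMF} it equals
\[
\frac1{N!}\Big(\frac{1-N+\mu+\mu'}2\Big)_N\Big(\frac{1-N+\mu-\mu'}2\Big)_N .
\]
Hence the coefficient of $\zeta^{-2d}$ in $f_i(\zeta)f_j(-\zeta)$ is
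\[
G_{ij}=\frac{(\frac12-\nu)_d\,(\frac12+\nu)_{d+i+j}\,(\frac12)_{d+i}\,(\frac12)_{d+j}}{(2d+i+j)!}.
\]
By \eqref{thetaf}, the same coefficient in $(\theta f_i)(\zeta)f_j(-\zeta)-(\theta f_j)(\zeta)f_i(-\zeta)$ is
\[
2(i-j)G_{ij}-2G_{i+1,j}+2G_{i,j+1}=2(i-j)\,\frac{d+\frac12-\nu}{2d+i+j+1}\,G_{ij}.
\]
Substituting into \eqref{wr} gives
\[
\pa_{2d+1}F=(\hf-\nu)_{d+1}(\hf+\nu)_{d+1}\sum_{i\ge0,\ j\ge1}u_i\tilde u_j\,
\frac{(\frac32+\nu+d)_{i+j-1}}{i!\,(j-1)!}\cdot\frac{(j-i)(\frac12)_{d+i}(\frac12)_{d+j}}{(2d+i+j+1)!}.
\]
The first fraction lies in $\Z_p$. The second equals $e_{d+i,d+j+1}-e_{d+i+1,d+j}$, where
\[
e_{a,b}:=\frac{(\frac12)_a(\frac12)_b}{(a+b)!}=4^{-a-b}\,\frac{(2a)!\,(2b)!}{a!\,b!\,(a+b)!}.
\]
The last fraction is a super Catalan number, hence an integer \cite{Ge92}. This proves \eqref{int2}.\qed

\subsubsection{Proof of Cor.~\ref{corint}}

Let $\nu=0$, let $k$ be a largest entry of $\bk$, and let $S$ consist of the remaining entries. Let $\mathrm{Aut}(S)$ be the product of the factorials of the multiplicities in $S$. It is a multiple of $\prod_r(m_r-1)!$. For odd $p$, Thm.~\ref{thmint} shows that $\pa_{k_1}\cdots\pa_{k_n}F|_{T=0}$ is divisible in $\Z_p$ both by $\prod_jk_j!$ and by $k!!\,\mathrm{Aut}(S)\prod_jk_j!!$. By \eqref{theta}, this is \eqref{div} at the odd primes.

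For the prime $2$, put $T_k=2^{3k-2}y_k$ and $H_k:=8\,\pa F/\pa y_k$. Then \eqref{vir} becomes
\[
H_k=\sum_jj\,y_jH_{j+k-1}+\sum_{a+b=k-1}\Big(8\frac{\pa H_b}{\pa y_a}+H_aH_b\Big)+\delta_{k,1}.
\]
By induction on $k+|S|$, the coefficient of $\prod_{j\in S}y_j$ in $H_k$ is an integer, for all $k$ and $S$. This coefficient is $2^{4g-1}\prod_jk_j!!\,\langle\tau_{d_1}\cdots\tau_{d_n}\rangle/\mathrm{Aut}(S)$, which gives the second statement of \eqref{div} at $2$.\qed

\end{document}
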